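\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Omhat}{\widehat\Omega}
\newcommand{\Shat}{\widehat{\mathfrak S}}
\newcommand{\Phat}{\widehat{\mathbb P}}
\newcommand{\Ehat}{\widehat{\mathbb E}}
\newcommand{\That}{\widehat T}
\newcommand{\Ihat}{\widehat{\mathcal I}}
\newcommand{\Bhat}{\widehat B}
\newcommand{\Khat}{\widehat{\mathcal K}_c}
\newcommand{\Kc}{\mathcal K_c}
\newcommand{\Kf}{\mathcal K_c^+}
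\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\hh}{\mathbf h}
\newcommand{\tri}{\hfill$\triangle$}
\DeclareMathOperator{\ri}{ri}

\begin{document}

\title[A short proof of strong existence and uniqueness]{A short proof of strong existence and uniqueness of the Busemann process in the planar corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janjigian, Rassoul-Agha, and Sepp\"al\"ainen proved that the tilt-indexed Busemann process of the planar corner growth model is a function of the weights and is almost surely unique. We deduce their theorem from a formula: a generalized Busemann function with coalescing geodesics is the $L^1$ limit of the increments of the point-to-line passage times with the same tilt. The formula follows from one deterministic inequality and the mean ergodic theorem. The proof uses neither the limit shape nor the independence of the weights.
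\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

In the \emph{corner growth model}, each site of $\Z^2$ carries a random weight, and the passage time between two sites is the largest total weight of an up-right path joining them. It is the directed, maximizing counterpart of first-passage percolation (FPP), and it also describes queues in series. Much of what is known about its infinite geodesics comes from \emph{generalized Busemann functions}. These are stationary, integrable, additive fields that obey the same local recursion as differences of passage times. The negative of the mean gradient of such a field is its \emph{tilt}.

For general i.i.d.\ weights, these fields were first obtained by compactness arguments. See \cite{MP03} for queues, \cite{DH14} for FPP, and \cite{GRS17,JR20} for the corner growth model and directed polymers. Compactness gives only \emph{weak existence}, because the field is defined on an enlarged probability space. \emph{Strong existence} asks that it be a function of the weights, and \emph{strong uniqueness} that it be determined almost surely by its tilt.

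Two routes to these stronger statements are known. The first goes back to Newman \cite{New95} and derives Busemann limits from regularity of the limit shape. For the corner growth model, point-to-point and point-to-line limits were obtained in \cite{GRS17} under differentiability hypotheses. Differentiability has recently been proved in \cite{JRS26b}, by adapting the FPP argument of \cite{Ope26}. That proof is a multiscale analysis, and it requires more than four moments of the positive part of the weight.

The second route was found by Ahlberg and Hoffman \cite{AH16} in FPP and uses coalescence of geodesics in place of regularity. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS25} followed it to prove strong existence and uniqueness in the corner growth model with $2+\e$ moments. They condition a geodesic of the weak solution on the weights and construct the quantile function of its law on the ordered tree of semi-infinite geodesics. They show that the quantile geodesics are measurable, covariant, coalescing, and adapted, and then convert these geodesics back into Busemann functions. The conversion \cite[Theorem B.1]{JRS25} draws on the directedness of geodesics and on Martin's boundary asymptotics for the limit shape \cite{Mar04}. Their later treatment of polymers \cite{JRS26a} is also built on a quantile construction.

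We give a direct proof of the theorem of \cite{JRS25}. Let $G_n^h(x)$ be the passage time from $x$ to the $n$th antidiagonal, with a reward $h\cdot y$ for ending at $y$. We show that if a generalized Busemann function $\Bhat$ has tilt $h$ and coalescing geodesics, then
\begin{equation}\label{eq:intro}
\Bhat(x,y)=\lim_{n\to\infty}\bigl[G_n^h(x)-G_n^h(y)\bigr]\qquad\text{in }L^1.
\end{equation}
The right-hand side involves only $h$ and the weights ahead of $x$ and $y$. Strong existence, adaptedness, and strong uniqueness can therefore all be read off from \eqref{eq:intro}.

To see why \eqref{eq:intro} holds, consider the difference $D=\Bhat(\cdot,0)-G_n^h$. It is nondecreasing along the geodesics of $\Bhat$ and nonincreasing along those of $G_n^h$. So the peaks and valleys of $D$ on the zeroth antidiagonal can be carried to the $n$th one along disjoint paths, with no loss of height. Because the geodesics of $\Bhat$ coalesce, there can be few peaks. On the $n$th antidiagonal, $D$ has stationary increments and zero slope, so it is a bounded function plus a function of small variation. A zigzag with few turns picks up little variation from either part. Hence $D$ is almost constant near the origin. The only theorem this argument quotes is the mean ergodic theorem, and none of the steps of \cite{JRS25} listed above is needed.

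The ingredients have a history. Point-to-line passage times underlie the weak constructions in \cite{DH14,JR20}, where they are averaged before a subsequential limit in law is taken. Running two solutions in the same noise and tracking the $L^1$ distance between their gradients is the method of \cite{Cha94,MP95,Pra03} for queues and of \cite{DGR21} for the stochastic Burgers equation. The closest relatives of \eqref{eq:intro} that we know are the point-to-line limits of \cite{GRS17} and Prabhakar's theorem \cite{Pra03} that the fixed points of a queue with i.i.d.\ services are attractive. Following alternating extrema in time is the idea behind the lap-number principle for parabolic equations \cite{Mat82}. The insight that coalescence and planarity can substitute for regularity belongs to \cite{AH16,JRS25}. What we add is Lemma \ref{lm:zigzag}, which bounds the variation of $D$ in terms of the number of geodesics that have not yet merged.

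As in \cite{JRS25}, coalescence is a hypothesis of the theorems. For i.i.d.\ weights, fields that satisfy it are supplied by earlier work, which we quote only to identify the index set of the process. The theorems themselves hold for every ergodic law of the weights. We do not treat the separate results of \cite[Section 3.2]{JRS25} on systems of random geodesics.

\subsection{Outline}
Section \ref{sec:set} contains the definitions and Section \ref{sec:main} the statements. Section \ref{sec:limit} proves \eqref{eq:intro}. Section \ref{sec:strong} derives strong existence and uniqueness from it.

\subsection{Notation and conventions}
The standard basis of $\R^2$ is $e_1,e_2$, and $v=e_1-e_2$ throughout. Inequalities $x\le y$ between sites are coordinatewise. We write $a\vee b$ and $a\wedge b$ for the maximum and minimum. Definitions and remarks close with $\triangle$.

\section{Setting and past results}\label{sec:set}

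\subsection{Probability space}
The canonical space of weights is $\Omega=\R^{\Z^2}$, with Borel $\sigma$-algebra $\cF$ and shifts $(T_z\w)_x=\w_{x+z}$. Let $\cF_u^+=\sigma(\w_x:x\ge u)$. We fix a probability measure $\bP$ on $\Omega$ and assume only that
\begin{equation}\label{erg}
\text{$\bP$ is invariant and ergodic under the group $\{T_z:z\in\Z^2\}$.}
\end{equation}
This covers the setting of \cite{JRS25}, where
\begin{equation}\label{iid}
\text{the weights are i.i.d., nonconstant, and $\E|\w_0|^{2+\e}<\infty$ for some $\e>0$.}
\end{equation}

An \emph{extension} is a probability space $(\Omhat,\Shat,\Phat)$ with a measure-preserving action $\{\That_z\}$ of $\Z^2$ and a measurable map $\w:\Omhat\to\Omega$ of law $\bP$, such that $\w\circ\That_z=T_z\w$ almost surely. No topology on $\Omhat$ is required. The canonical space is an extension of itself. Expectation under $\Phat$ is $\Ehat$, and $\Ihat$ is the $\sigma$-algebra of events that are invariant, up to null sets, under every $\That_z$.

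\subsection{Paths and order relations}
The \emph{level} of $x\in\Z^2$ is $\ell(x)=x\cdot(e_1+e_2)$. Each level is ordered from left to right in the direction $v$. An \emph{up-right path} has steps in $\{e_1,e_2\}$. Two up-right paths that do not meet keep their left-to-right order, since the difference of their first coordinates changes by at most one from a level to the next.

For $h,h'\in\R^2$, write $h\preceq h'$ if $h\cdot e_1\le h'\cdot e_1$ and $h\cdot e_2\ge h'\cdot e_2$. For real functions $B,B'$ on $\Z^2\times\Z^2$, write $B\preceq B'$ if
\[
B(x,x+e_1)\ge B'(x,x+e_1)\quad\text{and}\quad B(x,x+e_2)\le B'(x,x+e_2)\qquad\text{for all }x.
\]
In both cases $\precneq$ excludes equality.

\subsection{Last-passage percolation}
For $x\le y$, let $L_{x,y}$ be the maximum of $\sum_{z\in\pi\setminus\{y\}}\w_z$ over up-right paths $\pi$ from $x$ to $y$. For $h\in\R^2$ and sites $x,x'$ of level at most $n$, define the \emph{point-to-line passage time} and its increments by
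\[
G_n^h(x)=\max_{y\ge x,\ \ell(y)=n}\{L_{x,y}+h\cdot y\},\qquad
\Delta_n^h(\w,x,x')=G_n^h(x)-G_n^h(x').
\]
These are continuous functions of $(h,\w)$. If $x,x'\ge u$, then $\Delta_n^h(\cdot,x,x')$ is $\cF_u^+$-measurable. Translating paths gives
\begin{equation}\label{eq:cov}
\Delta^h_{n+\ell(z)}(\w,x+z,x'+z)=\Delta_n^h(T_z\w,x,x').
\end{equation}

\begin{definition}
Fix $\w$. A real function $U$ on $\{x:\ell(x)\le n\}$ is a \emph{solution up to level $n$} if
\begin{equation}\label{eq:rec}
U(x)=\w_x+\bigl(U(x+e_1)\vee U(x+e_2)\bigr)\qquad\text{whenever }\ell(x)<n.
\end{equation}
The \emph{$U$-geodesic} from a site is the up-right path that always steps to the neighbor attaining the maximum in \eqref{eq:rec}, taking $e_1$ in case of a tie.\tri
\end{definition}

Splitting off the first step of a path shows that $G_n^h$ is a solution up to level $n$. On level $n$ it equals $h\cdot x$.

\subsection{Generalized Busemann functions and their geodesics}
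A function $B:\Z^2\times\Z^2\to\R$ is a \emph{cocycle} if $B(x,y)+B(y,z)=B(x,z)$ for all $x,y,z$. It \emph{recovers} $\w$ if
\[
B(x,x+e_1)\wedge B(x,x+e_2)=\w_x\qquad\text{for all }x.
\]
With $U=B(\cdot,0)$ we have $B(x,y)=U(x)-U(y)$, and recovery says that \eqref{eq:rec} holds on all of $\Z^2$. By the \emph{geodesics of $B$} we mean the semi-infinite $U$-geodesics. They step from $x$ to $x+e_1$ exactly when $B(x,x+e_1)\le B(x,x+e_2)$, which is the rule used in \cite{JRS25}. They \emph{coalesce} if any two of them meet. Two that meet agree from then on.

\begin{definition}
A \emph{generalized Busemann function} on an extension is a family $\Bhat=(\Bhat(x,y))_{x,y\in\Z^2}$ of integrable random variables that is almost surely a cocycle recovering $\w$, and is \emph{shift-covariant}:
\[
\Bhat(x,y)\circ\That_z=\Bhat(x+z,y+z)\qquad\text{almost surely, for all }x,y,z.
\]
Its \emph{tilt} is the random vector $\hh(\Bhat)$ with coordinates $\hh(\Bhat)\cdot e_i=-\Ehat[\Bhat(0,e_i)\,|\,\Ihat\,]$.

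The class $\Khat$ consists of the generalized Busemann functions whose geodesics coalesce almost surely. On the canonical space this class is written $\Kc$. Its subclass $\Kf$ consists of the \emph{forward measurable} elements, those for which $B(x,y)$ is $\cF_u^+$-measurable whenever $x,y\ge u$.\tri
\end{definition}

By \eqref{erg}, the tilt of an element of $\Kc$ is deterministic.

\subsection{Limit shape and weak existence}
This subsection is used only for Proposition \ref{pr:H}. Under \eqref{iid}, the limit $g(\xi)=\lim_n n^{-1}L_{0,\lfloor n\xi\rfloor}$ exists almost surely and defines a deterministic concave function on $[0,\infty)^2$ \cite{Mar04}. Let $\cU$ be the segment from $e_2$ to $e_1$, and let $\partial g(\cU)$ be the union of the superdifferentials $\partial g(\xi)$ over $\xi\in\cU$. For $\xi$ in the relative interior $\ri\cU$, the set $\partial g(\xi)$ is a possibly degenerate segment, with endpoints denoted by $\nabla g(\xi\pm)$.

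\begin{theorem}\label{thm:weak}
Assume \eqref{iid}.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $B\in\Kc$ satisfies $-\hh(B)\in\partial g(\cU)$.
\item For each $\xi\in\ri\cU$ and each sign, some extension carries a $\Bhat\in\Khat$ with $\hh(\Bhat)=-\nabla g(\xi\pm)$ almost surely.
\end{enumerate}
\end{theorem}

Part (a) is in \cite[Lemma 4.5]{JR20}. In part (b), the field comes from \cite[Theorem 4.7]{JR20} and its tilt is constant by \cite[Lemma 4.5]{JR20}. Its geodesics coalesce by the Licea--Newman argument \cite{LN96}, in the form of \cite[Theorem A.1]{GRS14}. The same inputs are quoted in \cite[Section 2]{JRS25}.

\section{Main results}\label{sec:main}

\subsection{Strong existence and uniqueness}
The four theorems in this subsection are those of \cite[Section 3.1]{JRS25}, with \eqref{iid} relaxed to \eqref{erg} and a few evident misprints corrected. The first is strong existence.

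\begin{theorem}\label{thm:exist}
Suppose that $\Bhat\in\Khat$ has an almost surely constant tilt. Then there is a $B\in\Kf$ such that $\Bhat=B(\w)$, $\Phat$-almost surely.
\end{theorem}

The second is strong uniqueness, together with monotonicity in the tilt.

\begin{theorem}\label{thm:unique}
Any $B_1,B_2\in\Kc$ satisfy exactly one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\hh(B_1)\precneq\hh(B_2)$ and $B_1\precneq B_2$ almost surely;
\item $\hh(B_2)\precneq\hh(B_1)$ and $B_2\precneq B_1$ almost surely;
\item $\hh(B_1)=\hh(B_2)$ and $B_1=B_2$ almost surely.
\end{enumerate}
\end{theorem}

The Busemann process is indexed by $\cH=\{\hh(B):B\in\Kc\}$. For i.i.d.\ weights this set is located as in \cite{JRS25}.

\begin{proposition}\label{pr:H}
Under \eqref{iid}, $\{-\nabla g(\xi\pm):\xi\in\ri\cU\}\subset\cH\subset-\partial g(\cU)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:exist} to the fields of Theorem \ref{thm:weak}(b) for the first inclusion. The second is Theorem \ref{thm:weak}(a).
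\end{proof}

For $h\in\cH$, the notation $h'\nearrow h$ means that $h'\to h$ within $\cH$ with $h'\cdot e_1<h\cdot e_1$. The notation $h'\searrow h$ has the reverse inequality.

\begin{theorem}\label{thm:process}
The space $(\Omega,\cF,\bP)$ carries a process $\bigl(B^{h\pm}(x,y):h\in\cH,\ x,y\in\Z^2\bigr)$ such that:
\begin{enumerate}[label={\rm(\alph*)}]\itemsep=2pt
\item For each $h\in\cH$, $B^{h-}=B^{h+}$ almost surely.
\item For each $h\in\cH$, $B^{h\pm}\in\Kf$.
\item For each $h\in\cH$ and $i\in\{1,2\}$, $\E[B^{h\pm}(0,e_i)]=-h\cdot e_i$.
\item Almost surely, for all $h,h'\in\cH$ with $h\cdot e_1<h'\cdot e_1$,
\[
B^{h-}\preceq B^{h+}\preceq B^{h'-}\preceq B^{h'+}.
\]
\item Almost surely, for all $h\in\cH$ and $x,y\in\Z^2$,
\[
B^{h-}(x,y)=\lim_{h'\nearrow h}B^{h'\pm}(x,y)\quad\text{and}\quad B^{h+}(x,y)=\lim_{h'\searrow h}B^{h'\pm}(x,y),
\]
whenever $h$ can be approached within $\cH$ from the side in question.
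\end{enumerate}
Any two such processes agree almost surely, simultaneously at all indices.
\end{theorem}

The last of the four describes fields with a random tilt.

\begin{theorem}\label{thm:decomp}
Let $\Bhat\in\Khat$ and $\hh=\hh(\Bhat)$. Then $\Phat$-almost surely, $\hh\in\cH$ and $\Bhat=B^{\hh-}(\w)=B^{\hh+}(\w)$.
\end{theorem}

\subsection{Point-to-line limits}
All four theorems are consequences of the next one, in which the tilt may be random.

\begin{theorem}\label{thm:limit}
Let $\Bhat\in\Khat$ and $\hh=\hh(\Bhat)$. For all $x,y\in\Z^2$,
\[
\lim_{n\to\infty}\Ehat\,\bigl|\Bhat(x,y)-\Delta_n^{\hh}(\w,x,y)\bigr|=0.
\]
\end{theorem}

\section{Convergence of point-to-line increments}\label{sec:limit}

We first compare two solutions in a fixed environment, and then average the resulting inequality.

\subsection{The difference of two solutions}
In this subsection, fix $\w$ and $n\ge0$, let $U$ and $V$ be solutions up to level $n$, and put $D=U-V$.

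\begin{lemma}\label{lm:comp}
$D$ is nondecreasing along $U$-geodesics and nonincreasing along $V$-geodesics. In particular, if $\ell(x)<n$, then $D(x)$ lies between $D(x+e_1)$ and $D(x+e_2)$.
\end{lemma}

\begin{proof}
If a $U$-geodesic steps from $x$ to $y$, then $U(x)=\w_x+U(y)$, while $V(x)\ge\w_x+V(y)$. Hence $D(x)\le D(y)$. Exchange $U$ and $V$ for the other claim.
\end{proof}

Enumerate level $0$ by $x_k=kv$ and level $n$ by $y_j=ne_2+jv$. An up-right path from $x_k$ reaches level $n$ at some $y_j$ with $k\le j\le k+n$.

\begin{lemma}\label{lm:zigzag}
Let $K$ be the number of distinct sites at which the $U$-geodesics from $x_0,\dots,x_N$ reach level $n$. Suppose that $D(y_j)=b_j+r_j$ with $|b_j|\le M$ for $0\le j\le N+n$. Then
\begin{equation}\label{eq:zigzag}
\sum_{k=1}^N|D(x_k)-D(x_{k-1})|\le 4MK+\sum_{j=1}^{N+n}|r_j-r_{j-1}|.
\end{equation}
\end{lemma}

\begin{proof}
Call the left-hand side $S$, and assume $S>0$. Take a shortest subsequence $z_0,\dots,z_m$ of $x_0,\dots,x_N$ with $\sum_{i=1}^m|D(z_i)-D(z_{i-1})|=S$. These $m$ increments are nonzero and alternate in sign, since otherwise a point could be deleted. So the $z_i$ are alternately \emph{peaks} and \emph{valleys}, according to whether $D(z_i)$ is larger or smaller than the adjacent values in the subsequence.

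Follow the $U$-geodesic from each peak and the $V$-geodesic from each valley. Let $y_{j_i}$ be the site where the path from $z_i$ reaches level $n$. By Lemma \ref{lm:comp}, $D\ge D(z_i)$ on this path if $z_i$ is a peak, and $D\le D(z_i)$ on it if $z_i$ is a valley. The paths from $z_{i-1}$ and $z_i$ therefore cannot meet, and
\[
0\le j_0<j_1<\dots<j_m\le N+n,\qquad |D(z_i)-D(z_{i-1})|\le|D(y_{j_i})-D(y_{j_{i-1}})|.
\]
In particular, the $U$-geodesics from the peaks end at distinct sites, so there are at most $K$ peaks. Each pair $\{z_{i-1},z_i\}$ contains a peak, and a peak lies in at most two pairs. Thus $m\le2K$, and
\[
S\le\sum_{i=1}^m\bigl(2M+|r_{j_i}-r_{j_{i-1}}|\bigr)\le4MK+\sum_{j=1}^{N+n}|r_j-r_{j-1}|.\qedhere
\]
\end{proof}

\subsection{Averaging}
Now let $\Bhat\in\Khat$ and $\hh=\hh(\Bhat)$, and center $\Bhat$ by setting
\[
F(x,y)=\Bhat(x,y)+\hh\cdot(y-x).
\]
Since $\hh$ is invariant and integrable, $F$ is a shift-covariant integrable cocycle. It satisfies $\Ehat[F(x,y)\,|\,\Ihat\,]=0$: this holds for nearest neighbors by covariance and the definition of $\hh$, and in general by additivity.

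The splitting that Lemma \ref{lm:zigzag} calls for comes from the classical approximation by coboundaries (see \cite{Kre85}). We include the proof. Its first step is also standard; compare Lemma B.4 in the extended version of \cite{JR20}.

\begin{lemma}\label{lm:cob}
For each $\e>0$ there are a bounded random variable $b$ and a random variable $\rho$ with $\Ehat|\rho|\le\e$ such that $F(0,v)=b-b\circ\That_v+\rho$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $k^{-1}F(0,kv)=k^{-1}\sum_{i=0}^{k-1}F(0,v)\circ\That_{iv}$ converges in $L^1$ to some $Z$. For every $z\in\Z^2$, the difference
\[
F(0,kv)\circ\That_z-F(0,kv)=F(kv,kv+z)-F(0,z)
\]
is bounded in $L^1$ uniformly in $k$. Hence $Z\circ\That_z=Z$ almost surely, and so $Z=\Ehat[Z\,|\,\Ihat\,]=0$.

Choose $k$ with $\Ehat|k^{-1}F(0,kv)|\le\e/2$, and put $f=k^{-1}\sum_{i=0}^{k-1}F(0,iv)$. Averaging the identity $F(0,iv)-F(v,(i+1)v)=F(0,v)-F(iv,(i+1)v)$ over $0\le i<k$ gives
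\[
f-f\circ\That_v=F(0,v)-k^{-1}F(0,kv).
\]
Take for $b$ a truncation of $f$ with $\Ehat|f-b|\le\e/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $n\ge0$, take $U=\Bhat(\cdot,0)$, $V=G_n^{\hh}$, and $D_n=U-V$. Then
\[
D_n(x)-D_n(y)=\Bhat(x,y)-\Delta_n^{\hh}(\w,x,y),
\]
so we must show that the increments of $D_n$ tend to zero in $L^1$. Put $\delta_n=\Ehat|D_n(v)-D_n(0)|$. By \eqref{eq:cov}, the covariance of $\Bhat$, and the invariance of $\hh$,
\begin{equation}\label{eq:delta}
\Ehat|D_n(z+v)-D_n(z)|=\delta_{n-\ell(z)}\qquad\text{whenever }\ell(z)\le n.
\end{equation}

Fix $\e>0$, take $b$ and $\rho$ from Lemma \ref{lm:cob}, and let $M=\sup|b|$. On level $n$ we have $D_n(y)=\Bhat(y,0)-\hh\cdot y=F(y,0)$, so $D_n(y_j)-D_n(y_{j+1})=F(0,v)\circ\That_{y_j}$. Thus $b_j=b\circ\That_{y_j}$ and $r_j=D_n(y_j)-b_j$ satisfy
\[
|b_j|\le M\qquad\text{and}\qquad r_j-r_{j+1}=\rho\circ\That_{y_j}.
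\]

Let $p_n$ be the probability that the geodesics of $\Bhat$ from $0$ and $v$ have not met by level $n$. Coalescence gives $p_n\to0$. In Lemma \ref{lm:zigzag}, $K-1$ is at most the number of $k\in\{1,\dots,N\}$ for which the geodesics from $x_{k-1}$ and $x_k$ have not met by level $n$. Hence $\Ehat K\le1+Np_n$. Taking expectations in \eqref{eq:zigzag}, we get
\[
N\delta_n\le4M(1+Np_n)+(N+n)\e.
\]
Divide by $N$ and let $N\to\infty$ to obtain
\[
\delta_n\le4Mp_n+\e.
\]
Since $M$ does not depend on $n$ and $\e$ is arbitrary, $\delta_n\to0$.

Finally, for any $x$, any $n>\ell(x)$, and $i\in\{1,2\}$, Lemma \ref{lm:comp} and \eqref{eq:delta} give
\[
\Ehat|D_n(x)-D_n(x+e_i)|\le\Ehat|D_n(x+e_1)-D_n(x+e_2)|=\delta_{n-\ell(x)-1}\longrightarrow0.
\]
Summing along a lattice path from $x$ to $y$ completes the proof.
\end{proof}

\section{Strong existence and uniqueness of the Busemann process}\label{sec:strong}

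\subsection{Strong existence}
Let $\Bhat\in\Khat$ and $\hh=\hh(\Bhat)$. By Theorem \ref{thm:limit} and a diagonal argument, there is a deterministic sequence $n_j\to\infty$ along which $\Delta_{n_j}^{\hh}(\w,x,y)\to\Bhat(x,y)$ almost surely for all $x,y$. For $h\in\R^2$ and $\w\in\Omega$, define
\[
\Phi^h(\w,x,y)=\lim_{j\to\infty}\Delta^h_{n_j}(\w,x,y)
\]
if this limit exists in $\R$, and $\Phi^h(\w,x,y)=0$ otherwise. Then $\Phi$ is Borel in $(h,\w)$, each $\Phi^h$ is forward measurable, and
\begin{equation}\label{eq:Phi}
\Bhat=\Phi^{\hh}(\w)\qquad\Phat\text{-almost surely.}
\end{equation}
Composing \eqref{eq:Phi} with $\That_z$ and using the covariance of $\Bhat$ gives
\begin{equation}\label{eq:Phicov}
\Phi^{\hh}(T_z\w,x,y)=\Phi^{\hh}(\w,x+z,y+z)\qquad\Phat\text{-almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $\hh=h$ almost surely, take $B=\Phi^h$. It is forward measurable, and it is shift-covariant by \eqref{eq:Phicov}. Integrability, the cocycle property, recovery, and coalescence pass from $\Bhat$ to $B$ through \eqref{eq:Phi}, because $\w$ has law $\bP$.
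\end{proof}

\subsection{Strong uniqueness}
Theorem \ref{thm:limit} shows at once that equal tilts give equal fields. The ordering comes from the familiar monotonicity of point-to-line increments, which also follows from Lemma \ref{lm:comp}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $h_i=\hh(B_i)$. If $h_1=h_2$, then Theorem \ref{thm:limit} gives (c). Suppose $h_1\ne h_2$ and, by symmetry, $h_1\cdot v\le h_2\cdot v$.

The function $D=G_n^{h_2}-G_n^{h_1}$ is nondecreasing from left to right on level $n$. If this is true on a level $m\le n$, then for $x$ on level $m-1$, Lemma \ref{lm:comp} gives
\begin{equation}\label{eq:mono}
D(x+e_2)\le D(x)\le D(x+e_1).
\end{equation}
Since $x+e_1=(x+v)+e_2$, it follows that $D(x)\le D(x+v)$. By induction, \eqref{eq:mono} holds whenever $\ell(x)<n$. It says that
\[
\Delta_n^{h_1}(x,x+e_1)\ge\Delta_n^{h_2}(x,x+e_1)\quad\text{and}\quad\Delta_n^{h_1}(x,x+e_2)\le\Delta_n^{h_2}(x,x+e_2).
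\]
By Theorem \ref{thm:limit}, $B_1\preceq B_2$ almost surely, and taking means gives $h_1\precneq h_2$. The event $\{B_1=B_2\}$ is invariant and cannot have full probability, so it is null by \eqref{erg}. This is (a).
\end{proof}

\subsection{The Busemann process}
Apply Theorem \ref{thm:exist} on the canonical space to choose, for each $h\in\cH$, an $A^h\in\Kf$ with tilt $h$. By Theorem \ref{thm:unique}, $\preceq$ is a total order on $\cH$, and $h\preceq h'$ implies $A^h\preceq A^{h'}$ almost surely. Consequently,
\begin{equation}\label{eq:iso}
\E\bigl|A^h(x,x+e_i)-A^{h'}(x,x+e_i)\bigr|=|(h-h')\cdot e_i|\qquad\text{for }h,h'\in\cH.
\end{equation}
Theorem \ref{thm:process} is phrased in terms of first coordinates, so we check that these define the same order.

\begin{lemma}\label{lm:e1}
For $h,h'\in\cH$, $h\precneq h'$ if and only if $h\cdot e_1<h'\cdot e_1$.
\end{lemma}

\begin{proof}
As the order is total, it suffices to show that $h\preceq h'$ and $h\cdot e_1=h'\cdot e_1$ force $h=h'$. Let $D=A^{h'}(\cdot,0)-A^h(\cdot,0)$. Almost surely, $D$ is constant on each row by \eqref{eq:iso}, and $D(x+e_2)\le D(x)$ because $A^h\preceq A^{h'}$. By coalescence, a geodesic of $A^{h'}$ visits every row above its starting point. By Lemma \ref{lm:comp}, $D$ is nondecreasing along it. So $D$ is constant, and $h=h'$.
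\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
As in \cite{JRS25}, we take monotone limits along a countable set. The map $h\mapsto h\cdot v$ embeds $\cH$ in $\R$, preserving order and $\ell^1$ distance. Hence only countably many points of $\cH$ fail to be accumulation points from both sides. Let $\cH_0$ be a countable dense subset of $\cH$ that contains them. Define
\[
B^{h-}(x,y)=\lim_{\cH_0\ni h'\nearrow h}A^{h'}(x,y),\qquad B^{h+}(x,y)=\lim_{\cH_0\ni h'\searrow h}A^{h'}(x,y).
\]
If $h$ cannot be approached from the side in question, use $A^h(x,y)$ instead. If it can but there is no finite limit, use $0$. Since only countably many $A^{h'}$ are involved, $B^{h\pm}$ is forward measurable and jointly Borel on $\cH\times\Omega$.

Work on the almost sure event on which the $A^h$, $h\in\cH_0$, are cocycles and are nondecreasing in $h$. Every $h\in\cH$ lies weakly between points of $\cH_0$. So the limits exist and are finite, for nearest neighbors by monotonicity and for all pairs by additivity. Property (d) is the usual ordering of the one-sided limits of a monotone function. If $h''\precneq h'\precneq h$ with $h''\in\cH_0$, then $A^{h''}\preceq B^{h'\pm}\preceq B^{h-}$. Letting $h''\nearrow h$ gives the first limit in (e), and the second is symmetric. For fixed $h$, \eqref{eq:iso} shows that $B^{h-}=B^{h+}=A^h$ almost surely, which gives (a)--(c).

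By (a)--(c) and Theorem \ref{thm:unique}, a second such process almost surely agrees with this one at every $h\in\cH_0$. Every other $h\in\cH$ is a limit of points of $\cH_0$ from both sides, so by (e) the two processes agree there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
If $I\in\Ihat$ has positive probability, then $\Phat(\w\in\cdot\,|\,I)$ is shift-invariant and absolutely continuous with respect to $\bP$. By \eqref{erg} it equals $\bP$. Thus $(\hh,\w)$ has law $\mu\otimes\bP$, where $\mu$ is the law of $\hh$.

By \eqref{eq:Phi}, \eqref{eq:Phicov}, and Fubini's theorem, $\Phi^h\in\Kc$ for $\mu$-almost every $h$. Its tilt is $h$ for $\mu$-almost every $h$, because
\[
\E[\Phi^h(0,e_i)]\big|_{h=\hh}=\Ehat[\Bhat(0,e_i)\,|\,\hh]=-\hh\cdot e_i\qquad\text{almost surely.}
\]
So every $h$ in a Borel set of full $\mu$-measure lies in $\cH$ and, by Theorem \ref{thm:unique}, satisfies $\Phi^h=B^{h-}=B^{h+}$, $\bP$-almost surely. These three fields are jointly Borel in $(h,\w)$. Fubini's theorem and \eqref{eq:Phi} now give the claim.
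\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH16} D.~Ahlberg and C.~Hoffman. Random coalescing geodesics in first-passage percolation. arXiv:1609.02447, 2016.

\bibitem{Cha94} C.-S.~Chang. On the input-output map of a $G/G/1$ queue. \emph{J. Appl. Probab.}, 31:1128--1133, 1994.

\bibitem{DH14} M.~Damron and J.~Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. \emph{Comm. Math. Phys.}, 325:917--963, 2014.

\bibitem{DGR21} A.~Dunlap, C.~Graham, and L.~Ryzhik. Stationary solutions to the stochastic Burgers equation on the line. \emph{Comm. Math. Phys.}, 382:875--949, 2021.

\bibitem{GRS14} N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Stationary cocycles for the corner growth model. arXiv:1404.7786, 2014.

\bibitem{GRS17} N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Stationary cocycles and Busemann functions for the corner growth model. \emph{Probab. Theory Related Fields}, 169:177--222, 2017.

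\bibitem{JR20} C.~Janjigian and F.~Rassoul-Agha. Busemann functions and Gibbs measures in directed polymer models on $\Z^2$. \emph{Ann. Probab.}, 48:778--816, 2020. Extended version: arXiv:1810.03580.

\bibitem{JRS25} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Strong existence and uniqueness of the tilt-indexed Busemann process in the planar corner growth model. arXiv:2507.08757, 2025.

\bibitem{JRS26a} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Rooted Gibbs-DLR measures in planar directed polymers. arXiv:2608.09881, 2026.

\bibitem{JRS26b} C.~Janjigian, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Differentiability of the shape function in the planar corner growth model. arXiv:2611.33433, 2026.

\bibitem{Kre85} U.~Krengel. \emph{Ergodic Theorems}. de Gruyter, Berlin, 1985.

\bibitem{LN96} C.~Licea and C.~M.~Newman. Geodesics in two-dimensional first-passage percolation. \emph{Ann. Probab.}, 24:399--410, 1996.

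\bibitem{MP03} J.~Mairesse and B.~Prabhakar. The existence of fixed points for the $\cdot/GI/1$ queue. \emph{Ann. Probab.}, 31:2216--2236, 2003.

\bibitem{Mar04} J.~B.~Martin. Limiting shape for directed percolation models. \emph{Ann. Probab.}, 32:2908--2937, 2004.

\bibitem{Mat82} H.~Matano. Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 29:401--441, 1982.

\bibitem{MP95} T.~Mountford and B.~Prabhakar. On the weak convergence of departures from an infinite series of $\cdot/M/1$ queues. \emph{Ann. Appl. Probab.}, 5:121--127, 1995.

\bibitem{New95} C.~M.~Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, pages 1017--1023. Birkh\"auser, Basel, 1995.

\bibitem{Ope26} OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, github.com/openai/math, 2026.

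\bibitem{Pra03} B.~Prabhakar. The attractiveness of the fixed points of a $\cdot/GI/1$ queue. \emph{Ann. Probab.}, 31:2237--2269, 2003.

\end{thebibliography}

\end{document}
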